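\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ri}{\mathrm i}
\newcommand{\mk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous hypercomplex and quaternionic manifolds]
{Compact homogeneous hypercomplex and quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

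\begin{abstract}
We classify the compact hypercomplex manifolds, and more generally the compact quaternionic manifolds, which admit a transitive Lie group of automorphisms. The group is not assumed to be compact. The hypercomplex ones all come from Joyce's construction. The quaternionic ones form three families, described in terms of the stem of a root system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dimitrov and Tsanov \cite{DT1,DT2} determined the hypercomplex structures which are invariant under a transitive \emph{compact} Lie group. Their answer is phrased in terms of the \textbf{stem} of a root system, and it shows that all these structures are among those constructed by Joyce \cite{Joyce}. They left open the case of a noncompact transitive group.

Here we remove the compactness of the group, and we also replace hypercomplex structures by quaternionic ones. Thus we describe all compact homogeneous quaternionic manifolds. No assumption is made on the group, on the fundamental group of the manifold, or on the existence of a metric.

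In Section \ref{s:std} we attach to a part of the stem of a compact group $U$ three families of coset spaces $U/K$, called the \emph{standard spaces} of types $0$, $1$ and $2$. The identity component of $K$ acts on the sphere of complex structures trivially, through a circle, and transitively, respectively. Joyce's hypercomplex spaces are of type $0$. We check that every standard space is quaternionic.

In Section \ref{s:red} we prove that a connected Lie group acting effectively and transitively on a compact almost quaternionic or almost hypercomplex manifold is reductive, and that it can be replaced by a compact group. Integrability is not needed for this. In particular, uniform lattices in Lie groups give no new homogeneous examples.

In Section \ref{s:nec} we prove the main result, Theorem \ref{main}: \emph{every compact homogeneous quaternionic manifold is a standard space, and every compact homogeneous hypercomplex manifold is one of Joyce's spaces}. The proof maps a twistor line to a flag manifold and reads the stem off this rational curve. It does not use the main theorem of \cite{DT2}, and so gives a new proof of it. In Section \ref{s:sc} we list the simply connected spaces.

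The hypercomplex structures on compact groups go back to \cite{SSTV}. Before \cite{DT2}, the case of a compact group was treated in \cite{BGP} under a metric hypothesis. The recent paper \cite{BM} also assumes that the group is compact. The spaces of type $2$ include the Wolf spaces \cite{Wolf} and are essentially Joyce's homogeneous quaternionic spaces \cite{Joyce}. Those of type $1$ are circle twists of hypercomplex spaces, of the kind studied in \cite{Joyce} and \cite{CH}. Our contribution is the completeness of the list, which we have not found in the literature. Lemma \ref{l:rec} is a form of the Borel density theorem; related arguments are applied to almost pseudo-Hermitian spaces in \cite{BGZ}. Rational curves attached to the stem appear, for another purpose, in \cite{Bar}.

We do not decide when two standard spaces are isomorphic. Nor do we treat manifolds which are only locally homogeneous, such as general nilmanifolds with a left-invariant hypercomplex structure.

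\section{Twistor spaces and stems}

\subsection{Notations}
We write $\ri$ for the imaginary unit of complexifications, and put $C=\{\lambda\in\im\HH\mid\lambda^2=-1\}$. Let $V$ be a left $\HH$-module of real dimension $4n$, and let $V^{0,1}_\lambda\subset V^\CC$ be the $(-\ri)$-eigenspace of $\lambda\in C$. We give $C$ the complex structure for which these spaces form a holomorphic bundle $V^{0,1}$. Then $C\cong\mathbb P^1$,
$$
V^{0,1}\cong\mc O(-1)^{2n},\qquad \mc V:=(V^\CC\otimes\mc O)/V^{0,1}\cong\mc O(1)^{2n},\qquad H^0(\mc V)=V^\CC .
$$
The group $Sp(1)$ acts on $C$ by conjugation. The isotropy algebra of $\lambda$ in $sl(2,\CC)=(\im\HH)^\CC$ is the sum of the nonnegative eigenspaces of $\ad(\ri\lambda)$. All cohomology is taken on $C$. By Grothendieck's theorem \cite{Gro}, every holomorphic principal bundle on $C$ with connected reductive structure group reduces to a maximal torus.

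\subsection{Twistor spaces}\label{ss:tw}
Manifolds are connected and of positive dimension. An \emph{almost quaternionic structure} on $M^{4n}$ is a subbundle $\mc Q\subset End(TM)$ which is locally spanned by $I,J,IJ$, where $I,J$ are anticommuting almost complex structures. An \emph{almost hypercomplex structure} is a global pair $I,J$; it is \emph{hypercomplex} if $I,J$ are integrable. The \emph{twistor space} $\mc Z$ is the sphere bundle of complex structures in $\mc Q$, and $\mc Q$ is \emph{quaternionic} if the natural almost complex structure of $\mc Z$ is integrable. For $n\geq2$ this means that $\mc Q$ is preserved by a torsion-free connection, and for $n=1$ it means half conformal flatness. A structure is \emph{homogeneous} if it is preserved by a transitive connected Lie group.

We use the following facts \cite{AHS,Sal,PP}. Let $M$ be quaternionic, $o\in M$ and $V=T_oM$, and identify $\mc Q_o$ with $\im\HH$. The fibre $C$ of $\mc Z$ over $o$ is a holomorphic curve with normal bundle $\mc V$. The map $\sigma:\lambda\mapsto-\lambda$ is antiholomorphic on $\mc Z$. The infinitesimal automorphisms of $M$ correspond to the $\sigma$-invariant holomorphic vector fields on $\mc Z$.

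Conversely, suppose that a $2$-sphere bundle over $M$ has a complex structure for which the fibres are holomorphic with normal bundle $\mc O(1)^{2n}$ and the antipodal map is antiholomorphic. Then the complex structures which the normal spaces induce on $TM$ form a quaternionic structure.

\subsection{Decompositions}\label{ss:dec}
Let $U$ be a compact connected Lie group with Lie algebra $\mk u$. Let $G$ and $\mk g$ be the complexifications, and denote conjugation by a bar. Fix a maximal torus and a system of positive roots.

\begin{df}
A \textbf{partial stem} is a sequence of roots $\gamma_1,\dots,\gamma_r$, $r\ge0$, obtained as follows. Put $\mk u_0=\mk u$. The root $\gamma_j$ is the highest root of a simple ideal of $\mk u_{j-1}$, $su_j(2)\subset\mk u_{j-1}$ is the corresponding subalgebra, and $\mk u_j$ is the centralizer of $su_j(2)$ in $\mk u_{j-1}$.
\end{df}

These are the complements of the substems of \cite{DT2}. The whole stem is also known as Kostant's cascade \cite{Kos}. Let $\mk d$ and $\mk o$ be the semisimple part and the centre of $\mk u_r$, and let $V_j$ be the orthogonal complement of $\mk u_j\oplus su_j(2)$ in $\mk u_{j-1}$. Then
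$$
\mk u=\mk d\oplus\mk o\oplus\bigoplus_{j=1}^r\bigl(su_j(2)\oplus V_j\bigr).
$$
Choose Lie algebra isomorphisms $\varphi_j:\im\HH\to su_j(2)$, and put
$$
\varphi=\varphi_1+\dots+\varphi_r,\qquad H_j(\lambda)=\ri\varphi_j(\lambda),\quad\lambda\in C.
$$
Since $\gamma_j$ is a highest root, $\ad H_j(\lambda)$ has eigenvalues $\pm1$ on $V_j^\CC$. Hence $q\cdot v=[\varphi_j(q),v]$ makes $V_j$ a left $\HH$-module.

Let $\mk n_\lambda$ be the sum over $j$ of the positive eigenspaces of $\ad H_j(\lambda)$ in $\mk u_{j-1}^\CC$, and put
\begin{equation}\label{e:p}
\mk t_\lambda=\mk o^\CC\oplus\Span_\CC\{H_j(\lambda)\},\qquad \mk p_\lambda=\mk d^\CC\oplus\mk t_\lambda\oplus\mk n_\lambda .
\end{equation}
For small $\varepsilon>0$, $\mk p_\lambda$ is the sum of the nonnegative eigenspaces of $\ad\sum\varepsilon^jH_j(\lambda)$. So it is parabolic, and $[\mk p_\lambda,\mk p_\lambda]=\mk d^\CC\oplus\mk n_\lambda$.

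We introduce the left $\HH$-module
$$
\wh V=\HH e_1\oplus\dots\oplus\HH e_r\oplus V_1\oplus\dots\oplus V_r ,
$$
and identify $(\im\HH)e_j$ with $su_j(2)$ by $\varphi_j$. Then
\begin{equation}\label{e:V01}
\wh V^{0,1}_\lambda=\mk n_\lambda\oplus\Span_\CC\{e_j+H_j(\lambda)\}.
\end{equation}
Let $S=\exp\varphi(\im\HH)$, and let $F$ be the centralizer in $U$ of $\mk o$ and of all the $su_j(2)$. The group $F\cdot S$ acts on $\wh V$ by the adjoint action, fixing the $e_j$. The action of $F$ is $\HH$-linear. The element $\varphi(q)$ acts as multiplication by $q$ plus an $\HH$-linear map. Hence $F\cdot S$ normalizes the action of $\HH$ and acts on $C$, with $F$ acting trivially.

\section{Standard spaces}\label{s:std}

\subsection{Definition}
Fix a partial stem, a subspace $\mk o_0\subset\mk o$ and vectors $Z_1,\dots,Z_r\in\mk o/\mk o_0$. Put $\mk k_0=\mk d\oplus\mk o_0$. Let
$$
\zeta:\wh V\to\mk u/\mk k_0
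$$
be the linear map which sends $e_j$ to $Z_j$ and is the identity on each $su_j(2)\oplus V_j$. It is equivariant under $F\cdot S$. We consider three kinds of data, each of which defines a subalgebra $\mk k$.

\medskip
\noindent\textbf{Type 0.} The $Z_j$ are linearly independent, and $\mk o/\mk o_0=\Span_\RR\{Z_j\}\oplus\mk j$, where $\mk j$ is equipped with the structure of a left $\HH$-module. We put $\mk k=\mk k_0$. Then $\mk u/\mk k\cong\wh V\oplus\mk j$.

\smallskip
\noindent\textbf{Type 1.} We have $r\ge1$, $\lambda_0\in C$ and $\xi\in\mk o$, and $Z_1,\dots,Z_r,\xi$ is a basis of $\mk o/\mk o_0$. We put $\mk k=\mk k_0\oplus\RR(\varphi(\lambda_0)+\xi)$. Then $\mk u/\mk k\cong\wh V$.

\smallskip
\noindent\textbf{Type 2.} We have $r\ge1$, the $Z_j$ span $\mk o/\mk o_0$, and their only linear relation is $Z_1+\dots+Z_r=0$. We put $\mk k=\mk k_0\oplus\varphi(\im\HH)$. Then $\mk u/\mk k\cong\wh V/\HH(e_1+\dots+e_r)$.

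\medskip
The isomorphisms are induced by $\zeta$, and they make $V=\mk u/\mk k$ a left $\HH$-module. In types $1$ and $2$ we set $\mk j=0$.

\begin{df}
Let $K\subset F\cdot S$ be a closed subgroup with Lie algebra $\mk k\neq\mk u$, such that $K\subset F$ if $\mk j\ne0$. The space $U/K$, with the invariant almost quaternionic structure defined by the $\HH$-module $V$, is called a \textbf{standard space}. If it has type $0$ and $K\subset F$, it carries an invariant almost hypercomplex structure, and we call it a \textbf{Joyce space}.
\end{df}

\subsection{Integrability}

\begin{prop}\label{p:int}
Standard spaces are quaternionic, and Joyce spaces are hypercomplex.
\end{prop}

\begin{proof}
Let $\mk l_\lambda\subset\mk g$ be the preimage of $\zeta(\wh V^{0,1}_\lambda)\oplus\mk j^{0,1}_\lambda$. By \eqref{e:V01},
$$
\mk l_\lambda=\mk k_0^\CC\oplus\mk n_\lambda\oplus\Span_\CC\{Z_j+H_j(\lambda)\}\oplus\mk j^{0,1}_\lambda .
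$$
This space lies between $[\mk p_\lambda,\mk p_\lambda]$ and $\mk p_\lambda$, so it is a subalgebra. The $\mk l_\lambda$ form a $K$-equivariant holomorphic bundle over $C$, we have $\ol{\mk l_\lambda}=\mk l_{-\lambda}$, and $\mk l_\lambda+\mk k^\CC$ is the preimage of $V^{0,1}_\lambda$. For a Joyce space $\mk k^\CC\subset\mk l_\lambda$, and the integrability of every $\lambda\in C$ follows.

In general let $\wh{\mk k}$ be the vertical distribution of $U\times C\to U\times_KC$. Regard $\mk g$ as the left-invariant complex vector fields on $U$, and consider on $U\times C$ the distribution
$$
\mc D=\mk l_\lambda+T^{0,1}C+\wh{\mk k}^{\,\CC}.
$$
If $X\in\mk k^\CC\cap\mk l_\lambda$, the holomorphic vector field on $C$ defined by $X$ vanishes at $\lambda$. Indeed, $X$ normalizes $\mk p_\lambda$, and $\lambda\mapsto\mk p_\lambda$ is an equivariant holomorphic embedding if $r\ge1$; if $r=0$, then $K$ acts trivially on $C$. So $\mc D\cap(TC)^\CC=T^{0,1}C$, while $\mc D$ projects onto $\mk l_\lambda+\mk k^\CC$. It follows that $\mc D$ has constant rank and that $\mc D\cap\ol{\mc D}=\wh{\mk k}^{\,\CC}$.

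The distribution is involutive, because the $\mk l_\lambda$ form a $K$-equivariant holomorphic family of subalgebras. Hence it defines a $U$-invariant complex structure on $U\times_KC$. The fibres are holomorphic with normal bundle $\mc V$, and the antipodal map is antiholomorphic. Now apply \ref{ss:tw}.
\end{proof}

\section{Reduction to a compact group}\label{s:red}

The notation of this section is independent of \ref{ss:dec}. Here $G$ is a connected \emph{real} Lie group, and $M=G/H$ is compact and carries an invariant almost quaternionic structure. We assume that $\mk h$ contains no nonzero ideal of $\mk g$. We denote the projection by $\pi:\mk g\to V=\mk g/\mk h$ and the radical of $\mk g$ by $\mk r_0$.

A derivation of $\mk g$ will be called \emph{$\HH$-linear} if it preserves $\mk h$ and induces an $\HH$-linear map of $V$. Every $\ad X$ is the sum of three commuting derivations, its elliptic, hyperbolic and nilpotent parts $\delta_e,\delta_h,\delta_n$.

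\subsection{Invariant measures}

\begin{lemma}\label{l:rec}
Let a connected Lie subgroup $R\subset G$ preserve a probability measure on $M$ whose support contains the base point. Then $\delta_h$ and $\delta_n$ are $\HH$-linear for every $X$ in the Lie algebra of $R$. If $R$ is normal, the condition on the support may be dropped.
\end{lemma}

\begin{proof}
The subspaces $\mk h\subset\mk g$ and $\{A\in End(\mk g)\mid A\mk h\subset\mk h,\ A_{|V}\in\mc Q_o\}$ define a point $x$ of a product of Grassmannians, which we embed in a projective space. The orbit map $M\to G\cdot x$ is equivariant.

For any point $y$ of the projective space, $\exp t(\delta_h+\delta_n)\,y$ converges as $t\to+\infty$ to a point fixed by $\delta_h$ and $\delta_n$. The group $\exp\RR\delta_e$ is relatively compact and commutes with both. So the recurrent points of $\exp(t\ad X)$ are fixed by $\delta_h$ and $\delta_n$, and by Poincar\'e recurrence so is $x$. Thus $\delta_h,\delta_n$ preserve $\mk h$ and normalize $\mc Q_o\cong so(3)$. A derivation of $so(3)$ with real spectrum is zero, which gives the first claim. If $R$ is normal, it preserves all translates of the measure.
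\end{proof}

Let $\mk r\supset\mk r_0$ be an ideal whose group preserves a probability measure on $M$. For example we may take $\mk r=\mk r_0$, since solvable groups are amenable. Let $\mk e$ be the span of the hyperbolic and nilpotent parts of $\ad X$, $X\in\mk r$. It is $\Ad G$-invariant and consists of $\HH$-linear derivations. Put
$$
\mk c=\mk e(\mk g),\qquad c=\pi(\mk c).
$$
Then $\mk c$ is an ideal contained in $\mk r$, and $c$ is an $\HH$-submodule of $V$. Since $\ad(\delta Y)=[\delta,\ad Y]$, we have $\ad\mk c\subset\mk e$. In particular $\mk c$ normalizes $\mk h$, and
\begin{equation}\label{e:lin}
\pi[Y',X]=\lambda\,\pi[Y,X]\qquad\text{if } X\in\mk c,\ \lambda\in C,\ \pi Y'=\lambda\,\pi Y .
\end{equation}

\begin{lemma}\label{l:central}
We have $[\mk g,\mk r_0]\subset\mk c$. If moreover $|\det(\Ad h_{|c})|=1$ for all $h\in H$, then $\mk c$ is central and $\mk g$ is reductive.
\end{lemma}

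\begin{proof}
Elements of $\mk r$ act elliptically on $\mk g/\mk c$. Elements of $[\mk g,\mk r_0]$ are ad-nilpotent, so they act trivially there. Then $(\ad X)^2=0$ on $\mk g/\mk c$ for $X\in\mk r_0$, whence $\ad X=0$ on $\mk g/\mk c$. This is the first claim.

Now assume the condition on determinants. If $c=0$, then $\mk c=0$, so let $c\neq0$. Let $\pi_\lambda:\mk c^\CC\to(c,\lambda)$ be the complex linear extension of $\pi$, and let $m=\dim_\CC(c,\lambda)$. Let $v_\lambda\in\Lambda^m(\mk c^\CC)^*$ be the pull-back of a complex volume form of $(c,\lambda)$, normalized up to a phase by a fixed real volume element of $c$. Let $\rho$ be the representation of $G$ on $\Lambda^m(\mk c^\CC)^*$, and fix a Hermitian norm on this space.

By our assumption, the function $\|\rho(g)v_\lambda\|^2$ descends to the compact space $G\times_HC$. So it has a maximum, and after a change of norm we may assume that it is attained at $(1,\lambda)$. Put $v=v_\lambda$. For $Y\in\mk g$ choose $Y'$ with $\pi Y'=\lambda\pi Y$. By \eqref{e:lin}, $\pi_\lambda\circ\ad(Y+\ri Y')=0$ on $\mk c^\CC$, so
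$$
\rho(Y')v=\ri\rho(Y)v .
$$
It follows that
$$
\bigl(\rho(Y)^2+\rho(Y')^2\bigr)v=-\ri\rho([Y,Y'])v=-\rho([Y,Y']')v .
$$
The real part of the scalar product of this vector with $v$ is zero, because first derivatives vanish at the maximum. Therefore
$$
0\ge\frac{d^2}{dt^2}\Big|_{t=0}\Bigl(\|e^{t\rho(Y)}v\|^2+\|e^{t\rho(Y')}v\|^2\Bigr)=4\|\rho(Y)v\|^2 .
$$
So $v$ is $G$-invariant, and $\ker\pi_\lambda$ is an ideal of $\mk g^\CC$. Then $\mk c\cap\mk h=\mk c\cap\ker\pi_\lambda$ is an ideal of $\mk g$, so it is zero, and we may identify $\mk c$ with $c$. As $\ker\pi_\lambda$ is an eigenspace of $\lambda$, every $\ad Y_{|\mk c}$ commutes with $\lambda$. Take $\mu\in C$ anticommuting with $\lambda$. By \eqref{e:lin}, $\mu\circ\ad Y_{|\mk c}$ is again of the form $\ad Y''_{|\mk c}$, so it also commutes with $\lambda$. Hence $\ad Y_{|\mk c}=0$, that is, $\mk c$ is central.

Now $[\mk g,\mk r_0]$ is central. So a Levi factor acts nilpotently, hence trivially, on $\mk r_0$. Also $\ad X$ is nilpotent, hence $\HH$-linear, for $X\in\mk r_0$. For $Y_1,Y_2\in\mk g$ with components $X_1,X_2\in\mk r_0$ put
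$$
\omega(Y_1,Y_2)=\pi[X_1,X_2]=\pi[X_1,Y_2].
$$
This skew map factors through $V$ and is $\HH$-linear in the second argument, hence in both. Then $IJ\omega=JI\omega$, so $\omega=0$. Thus $[\mk r_0,\mk r_0]\subset\mk c\cap\mk h=0$, and $\mk r_0$ is central.
\end{proof}

Let $N(\mk h)$ be the normalizer of $\mk h$ in $\mk g$. The group $B=N_G(H^0)/H^0$ has Lie algebra $\mk b=N(\mk h)/\mk h$, which is the subspace of $V$ annihilated by $\mk h$. It contains the discrete cocompact subgroup $H/H^0$. So $B$ is unimodular.

\begin{lemma}\label{l:b}
If $\mk h$ acts $\HH$-linearly on $V$, then $\mk b$ is a compact Lie algebra.
\end{lemma}

\begin{proof}
Now $\mk b$ is an $\HH$-submodule, which we may assume nonzero. So the quotient of $B^0$ by its lattice $B^0\cap(H/H^0)$ is a compact homogeneous almost quaternionic manifold with an invariant probability measure. Apply the preceding construction to this space, with $\mk r=\mk b$. All of $\mk b$ acts elliptically on $\mk b/\mk c$, and $\mk b$ is unimodular, so $B^0$ acts on $\mk c$ with determinant one. By Lemma \ref{l:central}, $\mk b$ is reductive and $\mk c$ is central. The semisimple part acts elliptically on itself, so it is compact.
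\end{proof}

\subsection{The compact group}

\begin{theorem}\label{t:red}
Let a connected Lie group $G$ act effectively and transitively on a compact manifold $M$, preserving an almost quaternionic or an almost hypercomplex structure. Then $\mk g$ is reductive, and the structure is preserved by a transitive compact connected Lie group.
\end{theorem}

\begin{proof}
Let $\mk s$ be a Levi factor of $\mk g$, and let $\ol S=\ol KAN$ be an Iwasawa decomposition of its adjoint group. The solvable subgroup of $G$ with Lie algebra $\mk a+\mk n$ preserves a probability measure on $M$. Choose the base point in its support. By Lemma \ref{l:rec}, $\ad(\mk a+\mk n)$ is $\HH$-linear; in particular $\mk a+\mk n\subset N(\mk h)$. Define $\mk c$ using $\mk r=\mk r_0$. We claim that
\begin{equation}\label{e:claim}
\mk g\text{ is reductive},\qquad\mk n\subset\mk h,\qquad[\mk a,N(\mk h)]\subset\mk h .
\end{equation}

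Suppose first that $\mk h$ acts $\HH$-linearly. Elements of $\mk a+\mk n$ have real spectrum, so by Lemma \ref{l:b} they act trivially on $\mk b$. This gives the last two assertions, since $\mk n=[\mk a,\mk n]$. As $[\mk g,\mk r_0]\subset\mk c\subset\mk r_0$, the group $G$ acts on $\mk g/\mk c$ through $\ol S$. Let $S_1\subset\ol S$ be the stabilizer of the subspaces $N(\mk h)/\mk c$ and $(\mk h+\mk c)/\mk c$. It contains $AN$ and the image of $H$, so $S_1=(S_1\cap\ol K)AN$. The character $|\det|$ of $S_1$ on $\mk b/c$ is trivial on both factors, hence on $H$. Since $B$ is unimodular, $|\det(\Ad h_{|c})|=1$ for $h\in H$. So $\mk g$ is reductive by Lemma \ref{l:central}.

Suppose next that $\mk h$ does not act $\HH$-linearly. Since $\mk h$ normalizes $\mc Q_o$, the space $\mk b$ contains no nonzero $\HH$-submodule. So $c=0$, and $\mk g$ is reductive by Lemma \ref{l:central}. Let $X\in\mk a$ lie in the open positive chamber. The sum of the positive eigenspaces of $\ad X$ on $V$ is an $\HH$-submodule, and it equals $\pi(\mk n)\subset\mk b$. Hence $\mk n\subset\mk h$. On $\mk b$ the diagonalizable operator $\ad X$ now has nonpositive eigenvalues and trace zero, so it vanishes. This proves \eqref{e:claim}.

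Thus $\Ad G=\ol S$. Let $S_2\subset\ol S$ be the stabilizer of $\mk h$. By \eqref{e:claim}, $S_2^0$ fixes $\pi(\mk a)$ pointwise. Maximal connected triangular subgroups of the linear group $S_2^0$ are conjugate \cite{Vin}, and $AN$ is one of them. So every element of $S_2$ is the product of an element of $S_2^0$ and an element normalizing $AN$. The normalizer of $AN$ is a minimal parabolic subgroup, which acts trivially on $(\mk a+\mk n)/\mk n$. As $\mk n\subset\mk h$, we conclude that $H$ fixes $\pi(\mk a)$ pointwise.

Consequently $\exp\mk a\subset G$ normalizes $H$ and acts on $G/H$ from the right. This action preserves the structure, because $\ad\mk a$ is $\HH$-linear. Put $K'=\Ad^{-1}(\ol K)$. We have $G=K'\exp\mk a\exp\mk n$ and $\exp\mk n\subset H$, so the group $K'\times\exp\mk a$ is transitive on $M$. Its adjoint group is relatively compact, hence so is its linear isotropy group, and it preserves a Riemannian metric. The isometries of this metric which preserve the structure form a compact transitive group. Take its identity component.
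\end{proof}

\begin{remark}
The given group need not be compact: for $n\ge2$ the group $SL(n,\HH)$ is transitive on the Hopf manifold $(\HH^n\setminus0)/(v\sim2v)$. But if $H$ is discrete, Lemma \ref{l:b} shows that $\mk g$ is a compact Lie algebra.
\end{remark}

\section{Necessary conditions}\label{s:nec}

Let $M$ be a compact homogeneous quaternionic manifold. By Theorem \ref{t:red}, $M=U/K$ for a compact connected group $U$ of automorphisms. We choose such a $U$ \emph{of maximal dimension}. If $M$ is homogeneous hypercomplex, we take instead any such $U$ which preserves $I$ and $J$. Again $G$ and $\mk g$ denote the complexifications. The group $G$ acts holomorphically on the compact twistor space $\mc Z$.

If $U$ is abelian, $M$ is a torus with a translation invariant structure, which is a Joyce space with $r=0$. From now on $U$ is not abelian.

\subsection{The bundle of isotropy algebras}
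Let $C\subset\mc Z$ be the fibre over the base point, and let $V=\mk u/\mk k$. Denote by $\mc L$ and $\mc E$ the kernel and the image of the sheaf map
$$
\mk g\otimes\mc O\to T\mc Z_{|C},
$$
and put $\mc T=\mc E\cap TC$. The induced map $\mk g\to H^0(\mc V)=V^\CC$ is the projection. Hence
\begin{equation}\label{e:E}
0\to\mc T\to\mc E\to\mc V\to0,\qquad\mk g+H^0(\mc T)\ \text{ spans }\ H^0(\mc E).
\end{equation}
The sheaf $\mc L$ is a subbundle, and $\ol{\mc L_\lambda}=\mc L_{-\lambda}$. For generic $\lambda$ the fibre $\mc L_\lambda$ is the isotropy algebra of $\lambda\in\mc Z$, so all fibres are subalgebras.

The kernel $\mc M$ of $\mk g\otimes\mc O\to\mc V$ is isomorphic to $(\mk k^\CC\otimes\mc O)\oplus\mc O(-1)^{2n}$, and $\mc T=\mc M/\mc L$. So $\mc T$ is zero or has degree at least $-1$. In the latter case $\mc T=TC(-\Delta)$ for a $\sigma$-invariant effective divisor $\Delta$, whose degree must be even. There are therefore three cases.

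\smallskip
\noindent\textbf{Case 0:} $\mc T=0$. \quad
\textbf{Case 1:} $\Delta=\{\lambda_0,-\lambda_0\}$. \quad
\textbf{Case 2:} $\mc T=TC$.
\smallskip

If $U$ preserves a hypercomplex structure, it preserves the fibres of the holomorphic projection $\mc Z\to C$, and we are in Case 0.

\subsection{Parabolic subalgebras}
A subalgebra $\mk l\subset\mk g$ is \emph{horospherical} if it contains the nilradical of a Borel subalgebra. Its normalizer $\mk p$ is then the unique parabolic subalgebra such that
$$
[\mk p,\mk p]\subset\mk l\subset\mk p .
$$
For algebraic $\mk l$ see \cite[\S7]{Tim}. In general one passes to the algebraic hull, which has the same derived algebra.

\begin{lemma}\label{l:tits}
Let $G/L$ be a compact complex homogeneous space in which the $U$-orbits have real codimension at most $2$. Then $\mk l$ is horospherical.
\end{lemma}

\begin{proof}
By the normalizer theorem of Tits and Borel--Remmert \cite[Ch.~3]{Akh}, $P=N_G(L^0)$ is parabolic. The group $P/L^0$ contains the cocompact lattice $L/L^0$, so it is unimodular. Take an element of the centre of a Levi factor which has positive eigenvalues on the nilradical of $\mk p$. Its trace on $\mk p/\mk l$ vanishes, so $\mk l$ contains this nilradical.

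Thus $\mk p/\mk l$ is reductive. Since $\mk g=\mk u+\mk p$, the codimension of the orbit of the base point is the real dimension of $\mk p/(\mk l+\mk u\cap\mk p)$. Here $\mk u\cap\mk p$ is a compact form of a Levi factor, so a simple ideal of $\mk p/\mk l$ would contribute at least $3$. Hence $\mk p/\mk l$ is abelian.
\end{proof}

The next proof, in Case 1, is modelled on Akhiezer's description of orbits with two ends \cite{Akh77}. We use Horrocks' theorem \cite{Hor}: the fixed point set of a connected unipotent group, acting algebraically on a connected complete variety, is connected.

\begin{prop}\label{p:horo}
All the $\mc L_\lambda$ are horospherical. In Cases 1 and 2 they are conjugate to each other, and $\mc L$ extends to a $G$-equivariant holomorphic subbundle of $\mk g\otimes\mc O_{\mc Z}$ which is the kernel of the action on an open orbit.
\end{prop}

\begin{proof}
In Case 0, $\mc L_\lambda=\mc M_\lambda$ defines an invariant complex structure on $U/K^0$. In Case 2 all $G$-orbits in $\mc Z$ are open, so $G$ is transitive on $\mc Z$. In both cases Lemma \ref{l:tits} applies.

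Consider Case 1. The points of $U\cdot(C\setminus\Delta)$ have open $G$-orbits. This set is connected, so it is a single orbit $\mc Z_0$. Its complement $D=U\cdot\Delta$ is a smooth $G$-invariant hypersurface transversal to $C$. The sheaves $\mc E\subset T\mc Z(-\log D)_{|C}$ both have colength $2$ in $T\mc Z_{|C}$, so they coincide. Hence $\mk g$ generates $T\mc Z(-\log D)$ everywhere. The kernel extends $\mc L$ and gives an equivariant holomorphic map $\psi$ from $\mc Z$ to a Grassmannian of $\mk g$. It is enough to prove that $\psi(\mc Z_0)$ consists of horospherical subalgebras, since this orbit is then compact and equals $\psi(\mc Z)$. For this we may replace $K$ by $K^0$. Then $D$ is the disjoint union of two $U$-orbits $D_\pm$, which are also $G$-orbits.

Let $z\in D$. By Lemma \ref{l:tits}, its isotropy algebra is $\mk g_z=\mk t'\oplus[\mk p,\mk p]$, where $\mk p$ is parabolic and $\mk t'$ lies in the centre $\mk t$ of $\mk p\cap\ol{\mk p}$. As $U$ is transitive on $D_\pm$, we have $\mk t'+\ol{\mk t'}=\mk t$. So no root of the nilradical of $\mk p$ vanishes on $\mk t'$, and $[\mk g_z,\mk g_z]=[\mk p,\mk p]$. Now $\psi(z)$ is the kernel of the character of $\mk g_z$ on the normal line of $D$. Therefore $\psi(z)$ is horospherical.

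We are done if $\psi(\mc Z_0)$ meets $\psi(D)$, so suppose that it does not. Let $\mc Z\to Y\to\psi(\mc Z)$ be the Stein factorization. The variety $Y$ is projective. The reductive group $G$ acts on it algebraically, because it acts on the sections of the powers of the ample bundle pulled back from the Grassmannian. The fibres of $\mc Z\to Y$ are connected, so the images of $\mc Z_0$, $D_+$ and $D_-$ are pairwise disjoint. The last two are closed, and each contains a fixed point of a maximal unipotent subgroup $N_+\subset G$. By Horrocks' theorem the first contains one too. So some $\mk l\in\psi(\mc Z_0)$ is normalized by $N_+$.

Let $\chi$ be a generic strictly dominant one-parameter subgroup of a maximal torus normalizing $N_+$, and put $\mk l'=\lim_{t\to0}\Ad\chi(t)\mk l\in\psi(\mc Z)$. This point is fixed by the torus and by $N_+$, so its orbit is compact. The orbit $\psi(\mc Z_0)$ is dense and not closed, so $\mk l'\in\psi(D)$. Thus $\mk l'$ is horospherical and normalized by the Borel subgroup containing $N_+$, which gives $\mk l'\supset\mk n_+$. But $\mk l'$ is the associated graded space of $\mk l$ for the decreasing filtration by $\chi$-weights, and $\mk n_+$ is a term of this filtration. Hence $\dim(\mk l\cap\mk n_+)=\dim(\mk l'\cap\mk n_+)$, and $\mk l\supset\mk n_+$.
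\end{proof}

\subsection{A curve in a flag manifold}
Let $\mc P_\lambda$ be the normalizer of $\mc L_\lambda$. Outside a finite subset of $C$ these parabolic subalgebras form an algebraic family, so they lie in one flag manifold $Q=G/P$. The resulting map extends to a holomorphic map $f:C\to Q$. By continuity $[f(\lambda),f(\lambda)]\subset\mc L_\lambda\subset f(\lambda)$ for every $\lambda$, so $f(\lambda)=\mc P_\lambda$ everywhere. Thus we have a bundle $\mc P$ with
$$
[\mc P,\mc P]\subset\mc L\subset\mc P,\qquad\ol{\mc P_\lambda}=\mc P_{-\lambda},\qquad(\mk g\otimes\mc O)/\mc P=f^*TQ .
$$
The map $f$ is not constant. Otherwise $\mc P_\lambda=\ol{\mc P_\lambda}=\mk g$, and $[\mk u,\mk u]$ would be a nonzero ideal contained in $\mk k$. In Cases 1 and 2, $f$ is the restriction of an equivariant map $\mc Z\to Q$. Therefore the composite $\mc T\to\mc E\to f^*TQ$ is given by $df$.

Let $\mc N\subset\mc R\subset\mc P$ be the bundles of nilradicals and radicals. The bundle $\mc R/\mc N=\mc P/[\mc P,\mc P]$ is canonically trivial, since $P$ acts trivially on $\mk p/[\mk p,\mk p]$. Hence its quotient $\mc W=\mc P/\mc L$ is globally generated, and $H^1(\mc W)=0$.

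\begin{lemma}\label{l:van}
$H^1(\mc R)=H^1(\mc P)=0$.
\end{lemma}

\begin{proof}
An invariant form identifies $\mc R^*$ with $\mc F=(\mk g\otimes\mc O)/[\mc P,\mc P]$. By Serre duality we must show that there is no nonzero map $TC\to\mc F$. The kernel of $\mc F\to\mc E$ lies in a trivial bundle, so such a map would give a nonzero map $TC\to\mc E$. By \eqref{e:E} this can only happen in Case 2, and the map is then a multiple of the inclusion. So $df$ would lift to $\mc F$.

Now $\mc F$ is the pull-back of the Atiyah bundle of the torus bundle $G/[P,P]\to Q$. A lift of $df$ is a holomorphic connection on the pull-back of this torus bundle. All associated line bundles would then have degree zero on $C$. This is impossible, as $\det TQ$ is ample and $f$ is not constant. So $H^1(\mc R)=0$, and $H^1(\mc P)\cong H^1(\mc P/\mc R)$.

The space $H^1(\mc P)$ is the cokernel of $\mk g\to H^0(f^*TQ)$. Since $H^1(\mc W)=0$, the map $H^0(\mc E)\to H^0(f^*TQ)$ is onto. By \eqref{e:E}, $H^1(\mc P)$ is therefore spanned by classes of sections $df(v)$ with $v\in H^0(TC)$. The class of $df(v)$ is the obstruction to lifting $v$ to the principal $P$-bundle $f^*G$. Its image in $H^1(\mc P/\mc R)$ is the same obstruction for the induced bundle whose structure group is $P$ modulo its radical. That bundle reduces to a torus, and vector fields on $\mathbb P^1$ lift to all line bundles. So the obstruction vanishes.
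\end{proof}

Fix a point $\lambda_0\in C$. Put $\mk p=\mc P_{\lambda_0}$, let $\mk n$ be its nilradical, and let $\mk d$ be the semisimple part of $\mk u\cap\mk p$.

\begin{lemma}\label{l:equi}
There is a homomorphism $\varphi:Sp(1)\to U$ such that
\begin{enumerate}
\item[(a)] $f$ is $\varphi$-equivariant;
\item[(b)] $\mk d$ commutes with the image of $\varphi$;
\item[(c)] $Sp(1)$ and $\mk d$ act trivially on $H^1(\mc N)$.
\end{enumerate}
Moreover $\mk d\subset\mk k$.
\end{lemma}

\begin{proof}
We have $\mk d\subset\mk u\cap\mc L_{\lambda_0}$, so $\mk d$ lies in $\mk k$ and fixes $\lambda_0$. Being semisimple, it acts trivially on $C$. Thus $\mk d\subset H^0(\mc L)\subset H^0(\mc P)$.

Consider the subalgebra of those $X\in\mk g$ whose image in $H^0(f^*TQ)$ has the form $df(v)$ with $v\in H^0(TC)$. It is stable under conjugation. Since $H^1(\mc P)=0$, it maps onto $H^0(TC)=sl(2,\CC)$, with kernel $H^0(\mc P)$. Its real points form a compact Lie algebra, in which the ideal $\mk u\cap H^0(\mc P)$ has a complementary ideal isomorphic to $\im\HH$. This gives (a) and (b).

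Since $H^1(\mc R)=0$, the space $H^1(\mc N)$ is a quotient of $H^0(\mc R/\mc N)$. The canonical trivialization shows that $Sp(1)$ and $\mk d$ act trivially on the latter.
\end{proof}

\subsection{The stem}

\begin{prop}\label{p:stem}
Let $U$ be any compact connected group, and let $\lambda\mapsto\mc P_\lambda$ be a holomorphic map from $C$ to a flag manifold of $G$ with $\ol{\mc P_\lambda}=\mc P_{-\lambda}$. Suppose that $\varphi$ satisfies {\rm(a)--(c)}. Then there is a partial stem for which $\mk d$, $\varphi$ and $\mc P_\lambda=\mk p_\lambda$ are as in {\rm\ref{ss:dec}}.
\end{prop}

\begin{proof}
Choose a conjugation stable Cartan subalgebra $\mk h$ and a Borel subalgebra $\mk b$ with $\mk h\subset\mk b\subset\mk p$. We use induction on $\dim\mk n$. If $\mk n=0$, then $\mk d=[\mk u,\mk u]$, so $\varphi$ is trivial by (b), and we take $r=0$. Let $\mk n\ne0$.

Complete $H=\ri\varphi(\lambda_0)$ to a standard triple $(X^+,H,X^-)$ in the complexified image of $\varphi$. By (a) and (b), $H$ is central in $\mk p\cap\ol{\mk p}$ and $X^+\in\mk p$. Hence $X^+\in\mk n$. In a suitable coordinate $t$ on $C$ we have $\mc N_t=\Ad(\exp tX^-)\mk n$ and $\mc N_\infty=\ol{\mk n}$. In particular $H^0(\mc N)\subset\mk n\cap\ol{\mk n}=0$.

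The filtration of $\mc N$ by degrees has quotients $\mc O(-k)\otimes R_k$, $k\ge1$, where the $R_k$ are modules over $Sp(1)$ and $\mk d$. So $H^1(\mc N)$ has a filtration with quotients $S^{k-2}\CC^2\otimes R_k$, $k\ge2$. By (c), $R_k=0$ for $k\ge3$, and $R_2$ is trivial. We obtain an equivariant sequence
$$
0\to\mc N'\to\mc N\to\mc N''\to0,
$$
where $\mc N'$ is a sum of copies of $\mc O(-1)$, and where $\mk d$ acts trivially and $H$ acts by the scalar $2$ on the fibre $\mc N''_0$.

The $\mk p$-module $\mk z=\{X\in\mk n\mid[\mk g,X]\subset\mk p\}$ injects into $\mc N''_0$. Indeed, let $X\in\mk z\cap\mc N'_0$. There is $X'\in\mc N_\infty=\ol{\mk n}$ such that $X+tX'\in\mc N_t$ for all $t$. Differentiating at $t=0$ gives $X'-[X^-,X]\in\mk n$. So $X'\in\mk p\cap\ol{\mk n}=0$, and then $X\in H^0(\mc N)=0$.

Let $\gamma$ be the highest root of a simple ideal which is not contained in $\mk p$. Its root vector satisfies $E_\gamma\in\mk n$ and $[\mk g,E_\gamma]\subset\mk b$, so $E_\gamma\in\mk z$. Therefore
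$$
[\mk d,E_\gamma]=0,\qquad[H,E_\gamma]=2E_\gamma,\qquad[X^+,E_\gamma]=0 .
$$
Thus $E_\gamma$ generates a three-dimensional $Sp(1)$-module $W$, and the line $\CC E_\gamma$ is $\mk p$-stable. An element of $Sp(1)$ taking $\lambda_0$ to $-\lambda_0$ maps this line to a $\ol{\mk p}$-stable line in the same simple ideal, which must be $\CC E_{-\gamma}$. So $E_{-\gamma}\in W$ and $\ol W=W$. The zero weight line of $W$ is spanned by $[X^-,E_\gamma]\in\mk b$ and is stable under conjugation. Hence it lies in $\mk h\cap[\mk g,E_\gamma]=\CC H_\gamma$, where $H_\gamma$ is the coroot. We conclude that $W$ is the subalgebra $sl(2,\CC)$ of the root $\gamma$.

Put $\gamma_1=\gamma$. As $\varphi$ normalizes $su_1(2)$, on Lie algebras we have $\varphi=\varphi_1+\varphi'$, where $\varphi'$ takes values in the centralizer $\mk u_1$, and $\varphi_1$ is an isomorphism onto $su_1(2)$ with $H_1(\lambda_0)=H_\gamma$. The roots of $\mk d$ are orthogonal to $\gamma$. So $\mk p$ is the direct sum of $\mk p\cap\mk u_1^\CC$, of $\CC H_\gamma$, and of the positive eigenspaces of $\ad H_\gamma$.

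The curve $\lambda\mapsto\mc P_\lambda\cap\mk u_1^\CC$ is $\varphi'$-equivariant and has the same algebra $\mk d$. Its bundle of nilradicals is an equivariant direct summand of $\mc N$. So it satisfies (a)--(c), and induction completes the proof.
\end{proof}

\subsection{The isotropy group}
We now use the notation of \ref{ss:dec} for the partial stem given by Proposition \ref{p:stem}. Here $r\ge1$, and $H^0(\mc P)=\bigcap_\lambda\mk p_\lambda=(\mk d\oplus\mk o)^\CC$.

Each $k\in K$ acts on $C$ as some $s\in S$ does. Then $s^{-1}k\in U$ normalizes every $\mk p_\lambda$, so it centralizes every $\mk t_\lambda$. Hence
\begin{equation}\label{e:K}
K\subset F\cdot S,\qquad\mk d\subset\mk k\subset\mk d\oplus\mk o\oplus\varphi(\im\HH).
\end{equation}
The elements of $\mk k$ acting trivially on $C$ form a subalgebra $\mk k_0=\mk d\oplus\mk o_0$ with $\mk o_0\subset\mk o$, and $H^0(\mc L)=\mk k_0^\CC$.

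\begin{lemma}\label{l:Z}
There are $Z_1,\dots,Z_r\in\mk o/\mk o_0$ such that $Z_j+H_j(\lambda)\in\mc L_\lambda$ for all $\lambda$. The map $\wh V\to V$ induced by $\zeta$ is $\HH$-linear.
\end{lemma}

\begin{proof}
The class of $H_j(\lambda)$ is a constant section of $\mc P/[\mc P,\mc P]$, and it defines a section of $\mc W$. We claim that the latter comes from an element of $\mk o^\CC$.

In Case 0 we have $\mc L=\mc M$, so $H^1(\mc L)=0$ and $H^0(\mc P)\to H^0(\mc W)$ is onto.

In Cases 1 and 2 the bundles $\mc L$ and $\mc P$ and the trivialization extend equivariantly to $\mc Z$. So our section is the restriction of a $G$-invariant holomorphic vector field on $\mc Z$. Such a field is a complex combination of $U$-invariant infinitesimal automorphisms of $M$. Their flows lie in the compact group $N_U(K)/K$. By the maximality of $U$ they belong to the centre of $\mk u$, which lies in $\mk o$.

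This proves the claim and gives unique vectors $Z_j\in(\mk o/\mk o_0)^\CC$. They are real, because $\ol{H_j(\lambda)}=H_j(-\lambda)$ and $\ol{\mc L_\lambda}=\mc L_{-\lambda}$. By \eqref{e:V01}, $\zeta$ maps $\wh V^{0,1}_\lambda$ into $\mc L_\lambda/\mk k_0^\CC$, and this space maps into $V^{0,1}_\lambda$. So $\wh V\to V$ is $\HH$-linear.
\end{proof}

\begin{prop}\label{p:types}
In Case $i$, the manifold $M$ is a standard space of type $i$, for $i=0,1,2$.
\end{prop}

\begin{proof}
\emph{Case 0.} Here $\mk k=\mk k_0$. The kernel of $\zeta$ is an $\HH$-submodule contained in $\Span_\RR\{e_j\}$, so it is zero, and the $Z_j$ are independent.

The globally generated subbundle $\mc W\subset\mc V$ has the form $\mc O^a\oplus\mc O(1)^b$, and we saw that $H^0(\mc W)=(\mk o/\mk o_0)^\CC$. By \eqref{e:p}, $\mc V/\mc W=f^*TQ$ is the sum of $\mc O(2)^r$ and of copies of $\mc O(1)$. Comparing degree minus rank gives $a=r$. The real sections of $\mc O(1)^b$ therefore form an $\HH$-submodule $\mk j\subset V$ which has codimension $r$ in $\mk o/\mk o_0$. It meets $\Span\{Z_j\}$ trivially, since $\lambda Z_j=\varphi_j(\lambda)$. So the data are of type $0$.

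By \eqref{e:K}, $K$ acts trivially on $\mk j$. If $\mk j\ne0$, then $K$ acts trivially on $C$, and the argument for \eqref{e:K} gives $K\subset F$.

\emph{Cases 1 and 2.} The $\mc L_\lambda$ are conjugate, so $\mc L/[\mc P,\mc P]$ is spanned by constant sections of $\mc P/[\mc P,\mc P]$. By Lemma \ref{l:Z} and $H^0(\mc L)=\mk k_0^\CC$ we get
$$
\mc L_\lambda/\mk k_0^\CC=\zeta(\wh V^{0,1}_\lambda)\cong\wh V^{0,1}_\lambda .
$$
Hence $H^1(\mc L)=0$ and $H^0(\mc E)=\mk g/\mk k_0^\CC$. By \eqref{e:E}, $(\mk k/\mk k_0)^\CC=H^0(\mc T)$, which has dimension $1$ in Case 1 and $3$ in Case 2. Since $\mc T$ is globally generated, $\mc M_\lambda=\mc L_\lambda+\mk k^\CC$. So $\wh V\to V$ is onto. Finally, $\mc E$ has rank $2n+1$, so
$$
\tfrac12\dim\wh V=\dim(\mk u/\mk k_0)-(2n+1)=2n-1+\dim(\mk k/\mk k_0).
$$

In Case 1, $\mk k$ acts on $C$ by the rotations which fix $\Delta=\{\pm\lambda_0\}$. By \eqref{e:K}, $\mk k=\mk k_0\oplus\RR(\varphi(\lambda_0)+\xi)$ with $\xi\in\mk o$. We have $\dim\wh V=4n$, so $\wh V\to V$ is an isomorphism. This means that $Z_1,\dots,Z_r,\xi$ is a basis of $\mk o/\mk o_0$.

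In Case 2, $\mk k$ acts on $C$ by all rotations, so \eqref{e:K} gives $\mk k=\mk k_0\oplus\varphi(\im\HH)$. We have $\dim\wh V=4n+4$, so the kernel of $\wh V\to V$ is a quaternionic line. It contains $(\im\HH)(e_1+\dots+e_r)$, hence it equals $\HH(e_1+\dots+e_r)$. This means that the $Z_j$ span $\mk o/\mk o_0$, with the single relation $\sum Z_j=0$.

In each case the $\HH$-module structure on $V$ is the standard one, by Lemma \ref{l:Z}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $M$ be a compact connected manifold.
\begin{enumerate}
\item A quaternionic structure on $M$ is preserved by a transitive connected Lie group if and only if $M$, with this structure, is isomorphic to a standard space of type $0$, $1$ or $2$.
\item A hypercomplex structure on $M$ is preserved by a transitive connected Lie group if and only if $M$, with this structure, is isomorphic to a Joyce space.
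\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{p:int}. Necessity follows from Theorem \ref{t:red} and Proposition \ref{p:types}. In (2) we are in Case 0 and $K$ acts trivially on $C$, so $K\subset F$.
\end{proof}

\section{Simply connected spaces}\label{s:sc}

For a partial stem, let $\delta$ be the number of those $j$ for which the simple ideal of $\mk u_{j-1}$ containing $su_j(2)$ is not of type $A_m$ with $m\ge2$. In a simple Lie algebra, the centralizer of the $su(2)$ of the highest root has a one-dimensional centre in type $A_m$, $m\geq2$, and trivial centre otherwise. Hence $\mk o'=\mk o\cap[\mk u,\mk u]$ satisfies
\begin{equation}\label{e:def}
\dim\mk o'=r-\delta .
\end{equation}

Let $\mk u$ be simple and $r\ge1$. If $\mk u$ is not of type $A$, the centralizer $\mk u_1$ has an ideal of type $A_m$, $m\ge2$, only for $\mk e_6$, where $\mk u_1=su(6)$, and for $so(10)$, where $\mk u_1=su(2)\oplus su(4)$. So the pairs $(\mk u,\mk d)$ with $\delta\le1$ are the following.

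\smallskip
\noindent$\delta=0$: the pairs $(su(m),su(m-2k))$ with $1\le k<m/2$.

\smallskip
\noindent$\delta=1$: the pairs $(su(2m),0)$ with $m\geq1$; the pairs $(\mk u,\mk u_1)$ with $\mk u$ not of type $A$; and the three pairs $(\mk e_6,su(4))$, $(\mk e_6,su(2))$ and $(so(10),su(2)\oplus su(2))$.

\smallskip
For a sum of such pairs, let $U'$ be the simply connected group and let $D$ be the connected subgroup with Lie algebra $\mk d$.

\begin{coro}
The simply connected compact homogeneous quaternionic manifolds are the following spaces, when of positive dimension, with standard structures.
\begin{enumerate}
\item The spaces $U'/D=\prod SU(m_i)/SU(m_i-2k_i)$, where all the pairs have $\delta=0$. The structure has type $0$ or $1$.
\item The spaces $U'/(D\cdot S\cdot T^1)$, where all the pairs have $\delta=0$ and $T^1$ is any circle in $\exp\mk o'$. The structure has type $2$.
\item The spaces $U'/(D\cdot S)$, where one pair has $\delta=1$ and the others have $\delta=0$. The structure has type $2$.
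\end{enumerate}
\end{coro}

\begin{proof}
Let $M=U/K$ be a simply connected standard space with $U$ effective. Every simple ideal contains some $su_j(2)$. The semisimple part of $U$ is transitive, and its universal cover $U'$ acts with connected isotropy group. Transitivity means that $\mk o'$ maps onto $\mk o/\mk o_0$ in types $0$ and $2$, and onto $\mk o/(\mk o_0+\RR\xi)$ in type $1$. These spaces have dimension $r+\dim\mk j$ in type $0$, $r$ in type $1$, and $r-1$ in type $2$.

By \eqref{e:def}, in types $0$ and $1$ we get $\delta=0$, $\mk j=0$ and $\mk k\cap[\mk u,\mk u]=\mk d$. In type $2$ we get $\delta\le1$, and $\mk k\cap[\mk u,\mk u]$ is the sum of $\mk d$, of $\varphi(\im\HH)$, and of a subspace of $\mk o'$ of dimension $1-\delta$. As $\delta$ is additive over the simple ideals, this gives the list.

Conversely, the listed spaces are simply connected, and \eqref{e:def} shows that the vectors $Z_j$ can be chosen as in type $0$ for (1), and as in type $2$ for (2) and (3). Structures of type $1$ on the spaces (1) are obtained from $U=U'\times U(1)$, with $\xi$ a generator of the last factor.
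\end{proof}

Family (1), with structures of type $0$, is the list of simply connected hypercomplex spaces in \cite{DT2}. The members of (2) and (3) with $r=1$ are the Wolf spaces.

\end{document}
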